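\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\sub}{\par\medskip\refstepcounter{subsection}{\bf\thesubsection.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A Burnside-Schur theorem for almost all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schur proved that a cyclic group of composite order carries no primitive Schur
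ring of rank greater than~2. We prove that the same holds for every group of
order~$n$, for all $n$ outside a set of density zero. The proof does not use
the classification of finite simple groups. In particular, it removes the
classification from the theorem that, for almost all~$n$, every group of
order~$n$ is a B-group. Using the classification we show more: for almost
all~$n$, every primitive association scheme on $n$ points with a transitive
automorphism group has rank~2. Thus the orders of nontrivial vertex-transitive
strongly regular graphs have density zero.
\end{abstract}

\section{Introduction}

\sub
We begin with a well-known consequence of the classification of finite simple
groups (CFSG), proved in~\cite{CNT}. Here ``almost all'' means all outside a
set of natural density zero.
\medskip

{\bf Theorem (Cameron-Neumann-Teague).} For almost all $n$, the only primitive
permutation groups of degree $n$ are $\Sym(n)$ and $\Alt(n)$.
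\medskip

A finite group $G$ is a {\it B-group} if it occurs as a regular subgroup of a
primitive group only when the latter is 2-transitive. So, for almost all $n$,
all groups of order $n$ are B-groups. The CFSG also underlies the later work
on B-groups, such as \cite{Li,LPS,He}.

The classical results on B-groups, starting with the Burnside-Schur theorem,
are of a different nature. A {\it Schur ring} (S-ring) over $G$ is a subring of
$\Z[G]$ spanned by the sums over the classes of a partition of $G$, where
$\{1\}$ is a class and inversion permutes the classes. Its {\it rank} is the
number of classes. It is {\it primitive} if no proper nontrivial subgroup of
$G$ is a union of classes. A primitive group that contains $G$ as a regular
subgroup and is not 2-transitive gives a primitive S-ring of rank greater
than~2, and Schur's method consists in showing that no such ring exists.
Evdokimov and Ponomarenko \cite[Subsection~1.3]{EP} contrasted this with the
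above application of the CFSG and pointed out that the classical proofs
establish a formally stronger property. It was given a name in~\cite{PR}.
\medskip

{\bf Definition.} {\it A finite group is a BS-group (Burnside-Schur group) if
every primitive S-ring over it has rank at most~$2$.}
\medskip

The known BS-groups include the cyclic groups of composite order (Schur), the
abelian groups of composite order with a nontrivial cyclic Sylow subgroup and
the dihedral groups (Wielandt), further abelian groups (Kochend\"orffer,
Bercov) and the generalized dicyclic groups (Scott); see \cite[\S25]{W}
and~\cite{PR}. All these groups have an abelian subgroup of index at most~2.
Little is known beyond them: Schur's theorem on multipliers needs
commutativity, and an S-ring need not come from a permutation group to which
the CFSG could be applied.
\medskip

{\bf Example.} Ponomarenko and Ryabov \cite{PR} found infinitely many B-groups
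that are not BS-groups, the smallest being the Frobenius group of order~57.
They also observed that every primitive group of degree 96 is 2-transitive,
although at least nine groups of order 96 carry a primitive S-ring of rank~3.
So a complete list of the primitive groups of degree $n$ does not decide
whether the groups of order $n$ are BS-groups.

\sub
Our first result says that the stronger property nevertheless holds for almost
all orders.

\begin{theorem}\label{t1}
For almost all $n$, every group of order $n$ is a BS-group.
\end{theorem}

We know of no earlier result of this kind for any set of orders of positive
density. The proof uses no group theory beyond Sylow's theorems. In particular,
it gives a proof without the CFSG that, for almost all $n$, all groups of order
$n$ are B-groups.

An S-ring is the same thing as an association scheme with a regular group of
automorphisms (see Section~\ref{s2}). With the help of the CFSG, regularity can
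be weakened to transitivity. Call a scheme {\it vertex-transitive} if its
automorphism group is transitive on the points.

\begin{theorem}\label{t2}
For almost all $n$, every vertex-transitive primitive association scheme on
$n$ points has rank~$2$.
\end{theorem}

The scheme is not assumed to be commutative or of bounded rank, and its
automorphism group may be imprimitive. Applying the theorem to the usual
schemes attached to graphs gives the following.

\begin{corollary}
For almost all $n$, every vertex-transitive strongly regular graph on $n$
vertices is a disjoint union of complete graphs or the complement of such a
union, every vertex-transitive primitive distance-regular graph on $n$ vertices
is complete, and no doubly regular tournament on $n$ vertices is
vertex-transitive.\qed
\end{corollary}

Vertex-transitivity presumably cannot be dropped. A doubly regular tournament
gives a primitive scheme of rank~3, and by the skew Hadamard conjecture one
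exists for every $n\equiv3\pmod4$.

The method also yields explicit BS-groups. The next statement is a nonabelian
counterpart of Wielandt's theorem on groups with a cyclic Sylow subgroup.

\begin{theorem}\label{t3}
Let $G$ be a group of order $pM$, where $M>1$ and $p>M(M-1)$ is a prime, and
let $P$ be its Sylow $p$-subgroup. If $|G:C_G(P)|\le2$, then $G$ is a BS-group.
In particular, $\Z_p\times H$ is a BS-group for every group $H$ of order~$M$.
\end{theorem}

The three theorems are proved in Section~\ref{s6}. The key statement, in
Section~\ref{s3}, concerns an automorphism of prime order $p$ that moves all
points along the same relation. It produces a central element of the adjacency
algebra whose eigenvalues are integers and are also explicit rational functions
of~$p$. In Section~\ref{s4} we show that, for almost all degrees, this forces
the element to have only two nonzero eigenvalues. Two such primes then force
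rank~2. In a regular group the required automorphisms are supplied by Sylow's
theorems. For an arbitrary transitive group they are constructed in
Section~\ref{s5}.

\sub
Several ingredients have earlier sources. Comparing traces of an automorphism
on eigenspaces is the method of G.~Higman and Benson~\cite{Be}. It was applied
to strongly regular Cayley graphs over nonabelian groups, especially groups
with nontrivial center, in \cite{ST,NS}. Our use of the Galois group follows
the classical arguments of Burnside and Schur. Large normal cyclic Hall
subgroups in groups of typical order appear in \cite{ErP,DW}. The construction
of the cyclic group in Section~\ref{s5} is modelled on Dobson's treatment
\cite{Do} of the degrees $n$ coprime to $\varphi(n)$. The last part of
Lemma~\ref{ordinary} is a variant of a theorem of Erd\H os and
Wagstaff~\cite{EW}. The CFSG enters only through that lemma, which is needed
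only for Theorem~\ref{t2}.

Standard facts on permutation groups, on Hall subgroups and coprime action, and
from analytic number theory can be found in \cite{DM}, \cite{KS} and \cite{Te}
respectively.
\medskip

{\bf Notation.} The letters $p,q,\ell$ denote primes, and $\zeta_p$ is a
primitive $p$th root of unity. We write $\varphi$ for Euler's function and
$\tau(n)$ for the number of divisors of~$n$. The number of prime factors of
$n$, counted with multiplicity, is $\Omega(n)$, and $\Omega(n,t)$ counts those
not exceeding~$t$. The identity and all-one matrices are $I$ and $J$. A
permutation is identified with its matrix.

\section{Schemes}\label{s2}

\sub
An {\it (association) scheme} $\X$ on a finite set $V$ is a partition of
$V\times V$ into {\it basis relations} with three properties: the diagonal is a
basis relation; the transpose $s^*$ of a basis relation $s$ is a basis
relation; and the complex span $\A$ of the adjacency matrices $A_s$ is closed
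under multiplication. The {\it degree} of $\X$ is $n=|V|$ and its {\it rank} is
the number of basis relations. Each matrix in $\A$ has constant row sums. The
scheme is {\it primitive} if the diagonal and $V\times V$ are the only
equivalence relations that are unions of basis relations. Equivalently, every
nondiagonal basis relation is a connected graph. The group $\Aut(\X)$ consists
of the permutations preserving each basis relation.

The orbits of a transitive group $\Gamma\le\Sym(V)$ on $V\times V$ form a
scheme, the {\it orbital scheme} of~$\Gamma$. The {\it $2$-closure}
$\Gamma^{(2)}$ of a permutation group $\Gamma$ is the largest group with the
same orbits on $V\times V$. If $\Gamma\le\Aut(\X)$, then
$\Gamma^{(2)}\le\Aut(\X)$.

An S-ring over $G$ defines a scheme on $G$ with basis relations
$\{(g,xg):g\in G,\ x\in X\}$, where $X$ runs over the classes. This scheme has
the same rank, is primitive if the S-ring is, and admits the right
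multiplications by elements of $G$ as automorphisms.

\sub
We need two simple lemmas.

\begin{lemma}\label{tour}
Suppose that $\X$ has fixed-point-free automorphisms of two distinct prime
orders $p$ and $q$, and that $s\cup s^*$ is the complement of the diagonal for
some basis relation~$s$. Then $\X$ has rank~$2$.
\end{lemma}

\begin{proof}
Suppose $s\ne s^*$. Then $n$ is odd. Put $B=A_s-A_{s^*}$. The matrix $B^2\in\A$
is symmetric, with diagonal entries $1-n$ and zero row sums, so $B^2=J-nI$. The
$\zeta_p$-eigenspace in $\Q(\zeta_p)^V$ of the first automorphism has odd
dimension $n/p$, is $B$-invariant and is annihilated by~$J$. Taking
determinants on it, we see that $(-n)^{n/p}$ is a square in $\Q(\zeta_p)$. The
same applies to $q$. Hence $\sqrt{-n}\in\Q(\zeta_p)\cap\Q(\zeta_q)=\Q$, which
is absurd.
\end{proof}

\begin{lemma}\label{dim}
Let $C\le\Sym(V)$ be a semiregular cyclic group of squarefree order with $m$
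orbits, let $p$ divide $|C|$, and let $U\le\Q^V$ be a $C$-invariant subspace.
Let $f$ be the dimension of the subspace of $U$ fixed by the subgroup of order
$p$ of~$C$, and put $g=(\dim U-f)/(p-1)$. Then each of $f$ and $g$ has the form
$\sum_{e\mid n/p}\nu_e\varphi(e)$ with integers $0\le\nu_e\le m$.
\end{lemma}

\begin{proof}
Put $c=|C|$. Since $\Q^V$ is a free $\Q[C]$-module of rank $m$, we have
$U\cong\bigoplus_{e\mid c}U_e^{\mu_e}$ with $0\le\mu_e\le m$. Here $U_e$ is the
simple module of dimension $\varphi(e)$, on which $C$ induces a group of
order~$e$. So $f=\sum_{e\mid c/p}\mu_e\varphi(e)$ and
$g=\sum_{e\mid c/p}\mu_{ep}\varphi(e)$.
\end{proof}

\section{Theorem on a uniform automorphism}\label{s3}

\sub
An automorphism $z$ of a scheme has {\it constant displacement} if there is a
basis relation $s$ such that $(\alpha,\alpha^z)\in s\cup s^*$ for all
$\alpha\in V$. We then put $d(z)=s\cup s^*$. A fixed-point-free automorphism
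$z$ of odd prime order $p$ is called {\it uniform} if $z^a$ has constant
displacement for more than three quarters of the elements $a\in\F_p^\times$.

A {\it spectrum of length $r$} for a pair $(p,M)$ consists of a positive
integer $w$ and pairs of integers $(h_i,g_i)$, $1\le i\le r$, subject to the
following conditions. First, $1\le g_i\le M$, $-g_i\le h_i\le M$, and the
ratios $h_i/g_i$ are nonzero and pairwise distinct. Second, with
$u_i=h_i+pg_i$,
\begin{equation}\label{spec}
\sum_{i=1}^rh_i=-1,\qquad
\lambda_i:=\frac{wh_i}{u_i}\in\Z,\qquad
\frac{pM}{w}=1+\sum_{i=1}^r\frac{h_i^2}{u_i}.
\end{equation}
Note that $r\ge1$ and $w<pM$.

Throughout this section $\X$ is a primitive scheme of degree $n=pM$ with a
uniform automorphism $z$ of order~$p$. Let $\pr$ be the orthogonal projection
of the full matrix algebra onto $\A$ for the inner product $\tr(AB^*)$. It
replaces the entries of a matrix by their means over the basis relations. For
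$a\in\F_p^\times$ put
$$
T_a=\tfrac12\pr(z^a+z^{-a}).
$$
This is a symmetric nonnegative rational matrix with zero diagonal and row
sums~1. If $z^a$ has constant displacement, then $T_a=A_{d(z^a)}/k$, where $k$
is the valency of $d(z^a)$. We shall see that $k$ does not depend on~$a$. Let
$t$ be the number of distinct matrices $T_a$, let $W$ be $k$ times the sum of
these $t$ matrices, and put $w=kt$.

\begin{theorem}\label{key}
The number $w$ is a simple eigenvalue of $W$. Let $U_1,\dots,U_r$ be the
eigenspaces of the other nonzero eigenvalues. They are defined over $\Q$ and
are $\Aut(\X)$-invariant. Let $f_i$ be the dimension of the subspace of $U_i$
fixed by $z$, and put
$$
g_i=\frac{\dim U_i-f_i}{p-1},\qquad h_i=f_i-g_i.
$$
Then $w$ and the pairs $(h_i,g_i)$ form a spectrum for $(p,M)$, and $\lambda_i$
is the eigenvalue of $W$ on~$U_i$.
\end{theorem}

\begin{proof}
Since $\A$ is closed under conjugate transposition, $\pr$ is a homomorphism of
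$\A$-bimodules and $\tr(\pr(B)A)=\tr(BA)$ for $A\in\A$. As $z$ commutes with
$\A$, each $T_a$ lies in the center of~$\A$. Its eigenvalue on a primitive
central idempotent $E$ of $\A$ is
$$
\theta_a(E)=\frac{\tr(z^aE)+\tr(z^{-a}E)}{2\tr E}.
$$
The function $z^a\mapsto\tr(z^aE)$ is a character of $\langle z\rangle$. So
\begin{equation}\label{gal}
\theta_a(E)\in\Q(\zeta_p),\qquad \theta_{ac}(E)=\sigma_c(\theta_a(E)),
\end{equation}
where $\sigma_c$ is the automorphism $\zeta_p\mapsto\zeta_p^c$.

It follows that $T_a=T_b$ if and only if $T_{ac}=T_{bc}$. Thus each of the $t$
distinct matrices occurs for $(p-1)/t$ values of $a$, and
\begin{equation}\label{avg}
W=\frac{w}{p-1}\sum_{a\in\F_p^\times}T_a.
\end{equation}
Further, the number $\tr(T_aT_b)=\sum_E\theta_a(E)\theta_b(E)\tr E$ is
rational, so by (\ref{gal}) it equals $\tr(T_{ac}T_{bc})$ for every~$c$. In
particular $\tr(T_a^2)$ does not depend on $a$. Hence neither does $k$, and
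$\tr(T_a^2)=n/k$ for all~$a$. Given $a$ and $b$, uniformity allows us to choose
$c$ so that both $z^{ac}$ and $z^{bc}$ have constant displacement. The
relations $d(z^{ac})$ and $d(z^{bc})$ are equal or disjoint, so either
$T_a=T_b$ or $\tr(T_aT_b)=0$. Therefore
\begin{equation}\label{norm}
\tr(W^2)=k^2t\cdot\frac nk=nw.
\end{equation}

For some $a$ the matrix $kT_a$ is integral. By (\ref{gal}), all the numbers
$k\theta_a(E)$ are then algebraic integers, and so are the eigenvalues of~$W$.
These eigenvalues are rational by (\ref{gal}) and (\ref{avg}), so they are
integers. The matrix $W$ is nonnegative with row sums $w$, and it is
irreducible because $\X$ is primitive. Thus $w$ is a simple eigenvalue.

Let $\lambda\ne w$ be an eigenvalue, possibly zero, with eigenspace $U$ of
dimension~$u$. The orthogonal projection $E_\lambda$ onto $U$ is a rational
polynomial in~$W$. So $U$ is defined over $\Q$ and is $\Aut(\X)$-invariant.
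Consequently all nontrivial characters of $\langle z\rangle$ occur in $U$ with
the same multiplicity $g\le M$. Let $f\le M$ be the multiplicity of the trivial
character, and put $h=f-g$. Then $u=h+pg$, and $\tr(z^aE_\lambda)=h$ for all
$a\in\F_p^\times$. By (\ref{avg}),
$$
\lambda u=\tr(WE_\lambda)=wh.
$$
Here $g\ge1$, since otherwise $u=h$ and $\lambda=w$. Moreover, $\lambda$ is
determined by $h/g$, and $\lambda=0$ if and only if $h=0$. The first equality
in (\ref{spec}) now says that $\tr z=0$. The last one follows from
(\ref{norm}), which reads $nw=w^2+\sum_iu_i\lambda_i^2$.
\end{proof}

\sub
We denote the number $r$ in Theorem~\ref{key} by $r(z)$.

\begin{lemma}\label{one}
Suppose $r(z)=1$. Then $w\ge2n/3$. If, moreover, $W$ is a $\{0,1\}$-matrix,
then $W=J-I$.
\end{lemma}

\begin{proof}
By (\ref{spec}) we have $h_1=-1$, $u_1\ge p-1\ge2$ and $n/w=1+1/u_1$. Hence
$w\ge2n/3$ and $\lambda_1=-w/u_1=w-n$. So all eigenvalues of the symmetric
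matrix $J-W$ lie in $\{0,n-w\}$, that is, $(J-W)^2=(n-w)(J-W)$. If $W$ is a
$\{0,1\}$-matrix, this shows that $J-W\in\A$ is the matrix of an equivalence
relation. As $W\ne0$ and $\X$ is primitive, $J-W=I$.
\end{proof}

\begin{corollary}\label{two}
If a primitive scheme has uniform automorphisms $z$ and $z'$ of distinct orders
$p$ and $q$ with $r(z)=r(z')=1$, then it has rank~$2$.
\end{corollary}

\begin{proof}
The powers of $z$ with constant displacement account for more than $3t/4$ of
the distinct matrices~$T_a$. So the union of the relations $d(z^a)$ has valency
greater than $3w/4\ge n/2$. The same holds for $z'$. Hence $d(z^a)=d(z'^{\,b})$
for some $a\in\F_p^\times$ and $b\in\F_q^\times$. By (\ref{gal}), the
eigenvalues of this relation lie in $\Q(\zeta_p)\cap\Q(\zeta_q)=\Q$. Using
(\ref{gal}) again we get $t=1$, so $W=A_{d(z^a)}$. Now apply Lemmas~\ref{one}
and~\ref{tour}.
\end{proof}

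\section{Divisors of almost all integers}\label{s4}

\sub
From now on $x$ tends to infinity, and ``almost all $n\le x$'' means all but
$o(x)$ of them. Put
$$
m_0=\exp((\log\log x)^2),\qquad
\Lambda(M)=\Bigl\{\sum_{e\mid M}\nu_e\varphi(e):\ \nu_e\in\Z,\ |\nu_e|\le m_0\Bigr\}.
$$
A prime divisor $p$ of $n$ is {\it exceptional} if $(p,n/p)$ has a spectrum of
length at least~2 with all $h_i$ and $g_i$ in $\Lambda(n/p)$. It is {\it good}
if $p\equiv3\pmod4$ and $\gcd(p-1,n)\le2$.

\begin{lemma}\label{exc}
Fix $0<\delta<1$. Almost all $n\le x$ have no exceptional prime divisor greater
than $x^\delta$.
\end{lemma}

\begin{proof}
By the Hardy-Ramanujan theorem, $\tau(n)\le2^{\Omega(n)}\le(\log x)^{0.9}$ for
almost all $n\le x$. Fix $M\le x^{1-\delta}$ with $\tau(M)\le(\log x)^{0.9}$.
The set $\Lambda=\Lambda(M)\cap[-M,M]$ has at most
$(2m_0+1)^{\tau(M)}=x^{o(1)}$ elements. Put $\rho=\lceil4/\delta\rceil$ and
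$Y=x^{1/\rho^2}$, so that $Y\le x/M$. We show that, uniformly in $M$, at most
$x^{1+o(1)}/(MY)$ primes $p\in(x^\delta,x/M]$ are exceptional divisors of~$pM$.
Summing over $M$ then proves the lemma. We use the fact that a nonzero integer
of absolute value $x^{O(1)}$ has $x^{o(1)}$ divisors.

Let $a/b\ne a'/b'$ be two ratios of elements of $\Lambda$, written in lowest
terms with $b,b'>0$. The number $d=\gcd(a+pb,a'+pb')$ divides the nonzero
integer $ab'-a'b$. It is coprime to $b$, so the residue of $p$ modulo $d$ is
determined by $a$ and $b$. Hence $d>Y$ for at most $x^{o(1)}(x/(MY)+1)$ primes
$p\le x/M$. We discard these primes for each of the $x^{o(1)}$ pairs of ratios.

Let $p$ be a remaining prime, and take a spectrum of length $r\ge2$ with
entries in~$\Lambda$. Write $h_i/g_i=a_i/b_i$ in lowest terms with $b_i>0$, and
put $D_i=a_i+pb_i$. Then $D_i\ge p-1\ge x^\delta/2$, because $a_i\ge-b_i$. By
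(\ref{spec}), $D_i$ divides $wa_i$. Since $\gcd(D_i,a_i)$ divides $p$, it
follows that $D_i$ divides $wp\le x^2$. If $r\ge\rho$, then
$$
x^2\ge\lcm(D_1,\dots,D_\rho)\ge
\frac{D_1\cdots D_\rho}{\prod_{i<j\le\rho}\gcd(D_i,D_j)}\ge2^{-\rho}x^{7/2},
$$
which is false for large~$x$. So $r<\rho$, and there are only $x^{o(1)}$
possibilities for the list of pairs $(h_i,g_i)$.

Fix such a list, and consider the integer polynomials $u_i(X)=h_i+g_iX$ and
$$
F(X)=\prod_iu_i(X)+\sum_ih_i^2\prod_{j\ne i}u_j(X).
$$
As $\sum_i h_i=-1$, we have $F(0)=0$. So $F=XF_1$, where $F_1\in\Z[X]$ has
degree $r-1\ge1$. The roots of the $u_i$ are distinct and the $h_i$ are
nonzero, so $F$ vanishes at none of these roots. Therefore the resultant $R$ of
$F_1$ and $M\prod_iu_i$ is a nonzero integer, of absolute value $x^{O(1)}$. The
last equality in (\ref{spec}) says that $wF_1(p)=M\prod_iu_i(p)$. Thus $F_1(p)$
divides~$R$. Since $F_1$ takes each value fewer than $\rho$ times, this leaves
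$x^{o(1)}$ possibilities for~$p$.
\end{proof}

\begin{lemma}\label{good}
For every $\varepsilon>0$ there is $\delta>0$ such that, for large $x$, all but
$\varepsilon x$ integers $n\le x$ have two distinct good prime divisors greater
than~$x^\delta$.
\end{lemma}

\begin{proof}
Let $K\ge8$ be an integer, and define $\delta$ by
$\log(1/(2\delta))=K\varphi(K!)$. Let $\mathcal P$ be the set of primes
$p\equiv-1\pmod{K!}$ in $(x^\delta,x^{1/2}]$. Then
$\sum_{p\in\mathcal P}1/p=K+o(1)$. Below, $x$ is large in terms of $K$ and the
implied constants are absolute. By the Tur\'an-Kubilius inequality, all but
$O(x/K)$ integers $n\le x$ have at least $K/2$ prime divisors in $\mathcal P$.

If $p\in\mathcal P$ divides $n$ and is not good, then $p\ell\mid n$ for some
prime $\ell>K$ dividing $p-1$. The number of such pairs $(n,p)$ is at most
$$
x\sum_{\ell>K}\frac1\ell\sum_{p\in\mathcal P,\ \ell\mid p-1}\frac1p.
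$$
The inner sum is $O(K/\ell)$ for $\ell\le(\log x)^2$ by the Siegel-Walfisz
theorem, and it is trivially $O((\log x)/\ell)$ for all~$\ell$. So there are
$O(x)$ pairs, and only $O(x/K)$ integers $n$ belong to more than $K/4$ of them.
Thus all but $O(x/K)$ integers $n\le x$ have at least $K/4\ge2$ good prime
divisors in~$\mathcal P$. It remains to take $K$ large.
\end{proof}

\sub
Given $y\ge2$, write $n=mc$, where the prime factors of $m$ are at most $y$ and
those of $c$ are greater than~$y$.

\begin{lemma}\label{anat}
The following statements hold for almost all $n\le x$.
\begin{enumerate}
\item[\rm(1)] If $y=(\log x)^2$, then $m\le m_0$, the number $c$ is squarefree,
and no divisor $d>1$ of $n$ is congruent to $1$ modulo a prime divisor of~$c$.
\item[\rm(2)] If $y=\lfloor(\log\log x)^2\rfloor$, then $m\le(\log x)^{1/2}$,
the number $c$ is squarefree and coprime to $\varphi(c)$, and
$\Omega(n)\le2\log\log x$.
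\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_{n\le x}\log m\le x\sum_{\ell\le y}(\log\ell)/(\ell-1)=O(x\log y)$,
which gives both bounds on~$m$. The bound on $\Omega(n)$ follows from the
Hardy-Ramanujan theorem. Only $O(x/y)$ integers $n\le x$ are divisible by the
square of a prime greater than~$y$. The last condition in (1) fails for at most
$$
\sum_{p>y}\ \sum_{1\le j\le x}\frac{x}{p(jp+1)}=O\Bigl(\frac{x\log x}{y}\Bigr)=o(x)
$$
integers. Finally, the Brun-Titchmarsh inequality gives
$\sum_{\ell\le x,\ q\mid\ell-1}1/\ell=O((\log\log x)/q)$. So in (2) only
$O(x\log\log x/y)=o(x)$ integers $n\le x$ are divisible by a product $q\ell$
with $q>y$ and $q\mid\ell-1$.
\end{proof}

Call an integer $d$ {\it ordinary} if every primitive group of degree $d$
either contains $\Alt(d)$, or has prime degree and is a subgroup of
$\AGL_1(d)$.

\begin{lemma}\label{ordinary}
Let $y=\lfloor(\log\log x)^2\rfloor$. For almost all $n\le x$, every divisor
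$d>y$ of $n$ is ordinary.
\end{lemma}

\begin{proof}
By \cite{CNT}, the number of degrees $d\le X$ of primitive groups not
containing $\Alt(d)$ is $2\pi(X)+O(\sqrt X)$, where $\pi(X)$ counts the primes
up to~$X$. These degrees include $\ell$ and $\ell+1$ for all primes $\ell\ge5$,
so only $O(\sqrt X)$ of them have neither form. A prime that is not ordinary
equals $11$, $23$ or $(b^k-1)/(b-1)$ with $b$ a prime power and $k\ge2$, by
Burnside's theorem and~\cite{Gu}. There are $O(\sqrt X)$ such primes up to~$X$.
So the non-ordinary numbers not of the form $\ell+1$ have a convergent sum of
reciprocals. It remains to show that only $o(x)$ integers $n\le x$ have a
divisor $t=\ell+1>y$.

First, for almost all $n\le x$,
\begin{equation}\label{omega}
\Omega(n,t)\le1.1\log\log t\qquad\text{for all }t\in[y,x].
\end{equation}
Indeed, define $t_j$ by $\log\log t_j=1.01^j\log\log y$, stopping at the first
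term exceeding $x$ and replacing it by~$x$. By the Tur\'an-Kubilius inequality,
$\Omega(n,t_j)\le1.05\log\log t_j$ with $O(x/\log\log t_j)$ exceptions. The
total number of exceptions is $O(x/\log\log y)$, and (\ref{omega}) follows by
monotonicity.

We use the following case of \cite[Theorem~1.1]{Po}. Let $f$ be multiplicative
with $0\le f\le1$, and for each prime $q\le X$ let $\nu(q)\le1$ nonzero residue
classes modulo $q$ be forbidden. Then the sum of $f$ over the integers in
$[1,X]$ avoiding these classes is
$$
O\Bigl(\frac{X}{\log X}\exp\sum_{q\le X}\frac{f(q)-\nu(q)}q\Bigr).
$$
Fix $0<\eta<1/2$. For $y<t\le x^{1-\eta}$ and $L\ge2$ this gives
$$
\sum_{k\le x/t}2^{-\Omega(k,t)}=O_\eta\Bigl(\frac{x}{t(\log t)^{1/2}}\Bigr),
\qquad
\sum_{L<\ell+1\le2L}2^{-\Omega(\ell+1)}=O\Bigl(\frac{L}{(\log L)^{3/2}}\Bigr).
$$
For the second estimate we forbid the class $1$ modulo each $q\le\sqrt L$. If
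$n=tk$ satisfies (\ref{omega}), then
$1\le(\log t)^{0.8}\,2^{-\Omega(t)}2^{-\Omega(k,t)}$. Hence the number of such
$n\le x$ with a divisor $t=\ell+1\in(y,x^{1-\eta}]$ is
$$
O_\eta\Bigl(x\sum_{L=2^j\ge y/2}(\log L)^{-1.2}\Bigr)=o(x).
$$
By Mertens' theorem, the divisors $\ell+1>x^{1-\eta}$ account for
$O(\eta x)+o(x)$ integers. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\section{Transitive groups of typical degree}\label{s5}

\sub
In this section $\delta>0$ is fixed, $x$ is large and
$y=\lfloor(\log\log x)^2\rfloor$. The integer $n=mc\le x$ satisfies the
conclusions of Lemmas~\ref{anat}(2) and~\ref{ordinary}, and $\pi$ denotes the
set of prime divisors of~$c$.

\begin{theorem}\label{trans}
Let $\Gamma\le\Sym(V)$ be a transitive group of degree~$n$. Then $\Gamma^{(2)}$
contains a semiregular cyclic group $C$ of order $c$ with the following
property. For each good prime divisor $p>x^\delta$ of $n$, the orbital scheme
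of $\Gamma$ has a uniform automorphism of order $p$ whose orbits are those of
the subgroup of order $p$ of~$C$.
\end{theorem}

It suffices to prove this when $\Gamma$ is {\it minimally transitive}, that is,
has no proper transitive subgroup.

\begin{lemma}\label{comp}
Every composition factor of a minimally transitive group $\Gamma$ of degree
dividing $n$ either embeds in $\Sym(y)$ or has prime order belonging to~$\pi$.
\end{lemma}

\begin{proof}
We use induction on the degree. Let $N$ be a minimal normal subgroup, and let
$N^*$ be the kernel of the action on the $N$-orbits. A subgroup that contains
$N$ and is transitive on the $N$-orbits equals~$\Gamma$. So $\Gamma/N^*$ is
minimally transitive, and $N^*/N$ lies in the Frattini subgroup of $\Gamma/N$.
In particular, $N^*/N$ is nilpotent and each prime dividing its order divides
$|\Gamma/N^*|$. By induction the statement holds for the composition factors of
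$\Gamma/N$. If $N$ is abelian, its exponent divides $n$ and we are done.

Suppose that $N=T^k$, where $T$ is a nonabelian simple group that does not
embed in $\Sym(y)$. Let $A$ be a proper subgroup of $T$ of index dividing $n$,
and let $A'\ge A$ be a maximal subgroup of $T$, of index~$d$. Then $d>y$, so
$d$ is ordinary, $T=\Alt(d)$ and $A'=\Alt(d-1)$. We claim that $A=A'$.
Otherwise $A$ lies in a maximal subgroup of $A'$, of index $d'\ge d-1$, and
$dd'\mid n$. If $d'\ge d$, then $d'$ is ordinary, which is impossible because
$\Alt(d-1)$ is primitive of degree~$d'$. So $d(d-1)\mid n$. But $d(d-1)/2$ is
not ordinary, as the action of $\Sym(d)$ on 2-subsets shows. This proves the
claim.

The orbit lengths of a simple factor of $N$ divide $n$, since the factor is
subnormal. By the claim, each factor acts on each of its nontrivial orbits as
$\Alt(d)$ in the natural action. Let $R$ be the intersection of $\Alt(d)$ with
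$\AGL_1(d)$ if $d$ is prime, and with the stabilizer of a nontrivial partition
into equal parts otherwise. Then $R$ is a proper transitive subgroup of
$\Alt(d)$ normalized by an odd permutation. So each automorphism of $T$ takes
$R$ to a $T$-conjugate, and the Frattini argument gives
$\Gamma=N\cdot N_\Gamma(R^k)$. Since $R^k$ has the same orbits as $N$, the
group $N_\Gamma(R^k)$ is transitive. Thus $R^k$ is normal in $\Gamma$, contrary
to the choice of~$N$.
\end{proof}

For the rest of the section $\Gamma$ is minimally transitive of degree~$n$. By
Lemma~\ref{comp} it is $\pi$-solvable, and each prime divisor of $|\Gamma|$
outside $\pi$ is at most~$y$. Take a maximal chain $\B_0,\dots,\B_l$ of
$\Gamma$-invariant partitions, going from the singletons to $\{V\}$, and let
$\Gamma_i$ be the kernel of the action on~$\B_i$. The stabilizer of a block of
$\B_i$ induces a primitive group $L_i$, of degree $d_i$, on the blocks of
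$\B_{i-1}$ inside it. We have $n=d_1\cdots d_l$, so $l\le2\log\log x$, and
$\Gamma_i/\Gamma_{i-1}$ embeds in a direct power of~$L_i$.

If $d_i>y$, then $\Alt(d_i)$ is not a section of $\Gamma$, by Lemma~\ref{comp}.
Since $d_i$ is ordinary, we get $d_i\in\pi$ and $L_i\le\AGL_1(d_i)$. As $c$ is
coprime to $\varphi(c)$, a prime $q\in\pi$ divides $|L_i|$ only for the unique
$i$ with $d_i=q$. For this $i$ and a Sylow $q$-subgroup $Q$ of $\Gamma$ we
obtain:
\begin{enumerate}
\item[(a)] $\Gamma_{i-1}$ is a $q'$-group, $Q\le\Gamma_i$, and $\Gamma_{i-1}Q$
is normal in $\Gamma$;
\item[(b)] $Q$ induces a semiregular group of order $q$ on each block
of~$\B_i$.
\end{enumerate}
For (b), note that the induced group lies in the iterated wreath product of
$L_1,\dots,L_i$, whose order is not divisible by $q^2$. Also, $Q$ has no fixed
points, because $q\mid n$.

\begin{lemma}\label{max}
Let $F$ be the group induced by a subnormal subgroup of $\Gamma$ on one of its
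orbits~$\Theta$. Then $F$ has at most $l+(y!)^{ml}=x^{o(1)}$ maximal normal
subgroups.
\end{lemma}

\begin{proof}
The number $|\Theta|$ divides $n$, and its $\pi$-part divides the length of
every orbit of a Hall $\pi$-subgroup $H$ of~$F$. So $H$ has at most $m$ orbits
on~$\Theta$. Call the nonempty intersections of $\Theta$ with the blocks of
$\B_j$ the {\it $j$-blocks}, and let $F_j$ be the kernel of the action of $F$
on them. The $(j-1)$-blocks inside a $j$-block form an orbit of a subnormal
subgroup of~$L_j$. If $d_j=q\in\pi$, such a subgroup is trivial or transitive.
So in this case $F_j/F_{j-1}$ is trivial or lies in a product of copies of
$\AGL_1(q)$ indexed by the $j$-blocks.

The quotient of $F$ by the intersection of its maximal normal subgroups is a
direct product of simple groups. Write it as $D_1\times D_2$, where $D_1$ is an
abelian $\pi$-group and $D_2$ is a $\pi'$-group.

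Let $d_j=q\in\pi$. The group $F_{j-1}$ is a $q'$-group, and the Sylow
$q$-subgroup $Q$ of $F/F_{j-1}$ is normal, abelian and contained in
$F_j/F_{j-1}$. By coprime action $Q=C_Q(F)\times[Q,F]$. An element of $C_Q(F)$
is determined by its action inside one $j$-block. So $|Q:[Q,F]|\le q$. Hence
$D_1$ has squarefree order, and it has at most $l$ maximal subgroups.

The groups $F_j$ induce a normal series of~$D_2$. Its $j$th factor $Z_j$ is a
quotient of the $\pi'$-group $A_j$ defined as follows: $A_j=F_j/F_{j-1}$ if
$d_j\le y$, and $A_j$ is the quotient of $F_j/F_{j-1}$ by its Sylow
$q$-subgroup if $d_j=q\in\pi$. The group $H$ acts coprimely on $A_j$ and
trivially on $Z_j$, so $C_{A_j}(H)$ maps onto~$Z_j$. An element of $A_j$ is a
tuple indexed by the $j$-blocks. Its entries are permutations of degree at most
$y$ in the first case and elements of $\F_q^\times$ in the second. A tuple
fixed by $H$ is determined by one entry from each of the at most $m$ orbits of
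$H$ on the $j$-blocks. In the first case this gives $|Z_j|\le(y!)^m$. In the
second, $Z_j$ is abelian and has at most $m$ generators. Being a factor of a
normal series of $D_2$, it has squarefree exponent with all prime divisors at
most $y$, so again $|Z_j|\le(y!)^m$. Thus $|D_2|\le(y!)^{ml}$.

Finally, the number of maximal normal subgroups of a direct product of simple
groups does not exceed its order, and each maximal normal subgroup of
$D_1\times D_2$ contains $D_1$ or~$D_2$.
\end{proof}

\sub{\bf Proof of Theorem~\ref{trans}.}
We start with an observation. Let $Q\le\Sym(V)$ be a $q$-group all of whose
orbits have length~$q$. A {\it $Q$-class} is a maximal set of points having the
same stabilizer in~$Q$. Each $Q$-class $\Sigma$ is a union of $Q$-orbits, and
$Q$ induces on it a semiregular group $Q^\Sigma$ of order~$q$. We let
$Q^\Sigma$ act trivially outside~$\Sigma$. If $\alpha\in\Sigma$ and
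$\beta\notin\Sigma$, then $Q_\beta$ is transitive on $\alpha^Q$. Therefore
\begin{equation}\label{split}
Q^\Sigma\le Q^{(2)}.
\end{equation}

{\bf Step 1:} the group $C$. Let $q_1,q_2,\dots$ be the primes of $\pi$ in the
order in which they occur among $d_1,\dots,d_l$. Consider $\pi$-groups
$H\le\Gamma^{(2)}$ with two properties. First, $H$ has a normal Hall
$\{q_1,\dots,q_j\}$-subgroup for every~$j$. Second, for every $q\in\pi$, each
Sylow $q$-subgroup of $H$ has the same orbits as some Sylow $q$-subgroup
of~$\Gamma$. A Hall $\pi$-subgroup of $\Gamma$ is such a group.

Suppose that the Sylow subgroups of $H$ for $q_1,\dots,q_{j-1}$ are central and
of prime order. Then the Sylow subgroup $Q$ for $q=q_j$ is normal in $H$, and
by (b) its orbits have length~$q$. The group $H$ permutes the groups
$Q^\Sigma$. The stabilizer of $\Sigma$ in $H$ centralizes $Q^\Sigma$, because
$|H|$ is coprime to $q-1$. So we can choose generators of the groups $Q^\Sigma$
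that are permuted by~$H$. Their product $u$ has order $q$, commutes with $H$,
has the same orbits as $Q$, and lies in $\Gamma^{(2)}$ by~(\ref{split}).
Replace $H$ by $\langle u\rangle\times H_1$, where $H_1$ is a complement to $Q$
in~$H$. Both properties are preserved, and now the Sylow subgroups for
$q_1,\dots,q_j$ are central and of prime order. In the end we obtain a cyclic
group $C$ of order~$c$. It is semiregular, since its subgroups of prime order
have no fixed points.
\medskip

{\bf Step 2:} the automorphism $z$. Let $p>x^\delta$ be a good prime divisor of
$n$. Then $p=d_i\in\pi$ for some~$i$. Choose a Sylow $p$-subgroup $P$ of
$\Gamma$ having the same orbits as the subgroup of order $p$ of~$C$. Put
$K=\Gamma_{i-1}$ and $N=N_\Gamma(P)$. By (a) and the Frattini argument,
$\Gamma=KN$, so $N$ is transitive on the $K$-orbits. By (b), each $K$-orbit
lies in a $P$-class. Fix a $K$-orbit $\Delta$, the $P$-class
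$\Sigma\supseteq\Delta$ and a generator $z_\Sigma$ of~$P^\Sigma$. For every
other $P$-class $\Sigma'$ choose an $N$-conjugate $z_{\Sigma'}$ of $z_\Sigma$
that generates $P^{\Sigma'}$. Let $z$ be the product of all the chosen
generators. It has order $p$, has the same orbits as $P$, and lies in
$\Gamma^{(2)}$ by~(\ref{split}).

Let $E_0\le E$ be the images of the setwise stabilizers $N_\Delta\le N_\Sigma$
in $\Aut(P^\Sigma)=\F_p^\times$. The index $|E:E_0|$ divides both $n$ and
$p-1$, so it is at most~2. As $p\equiv3\pmod4$, it follows that
$E\subseteq\pm E_0$. Let $\Delta'$ be any $K$-orbit, lying in the $P$-class
$\Sigma'$. An element $\nu\in N$ with $\Delta^\nu=\Delta'$ conjugates
$z_\Sigma$ to $z_{\Sigma'}^e$ for some $e\in E$. Multiplying $\nu$ on the left
by an element of $N_\Delta$, we may assume that $e=\pm1$.

Suppose now that, for some $a\in\F_p^\times$,
\begin{equation}\label{local}
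\text{the pairs }(\beta,\beta^{z^a}),\ \beta\in\Delta,
\text{ lie in a single $\Gamma$-orbit }s.
\end{equation}
Applying $\nu$, we find that $(\beta,\beta^{z^{ea}})\in s$ for all
$\beta\in\Delta'$. If $e=-1$, then applying $z^a\in\Gamma^{(2)}$ gives
$(\beta,\beta^{z^a})\in s^*$. So (\ref{local}) implies that $z^a$ has constant
displacement.
\medskip

{\bf Step 3:} condition (\ref{local}) fails for only $x^{o(1)}$ values of~$a$.
Take $v\in P$ agreeing with $z$ on $\Sigma$, and put $R=[K,\langle v\rangle]$.
This group is normal in $K$, hence subnormal in~$\Gamma$. By coprime action,
$$
K=R\,C_K(v),\qquad R=[R,\langle v\rangle].
$$
Let $\Theta\subseteq\Delta$ be an $R$-orbit and $R_0$ the kernel of the action
of $R$ on it. Then $R_a=R_0^{v^a}$ is the kernel of the action on the $R$-orbit
$\Theta^{v^a}$. If $R_0R_a=R$, then $R$ is transitive on
$\Theta\times\Theta^{v^a}$. So the pairs $(\beta,\beta^{v^a})$ with
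$\beta\in\Theta$ lie in one orbit. The images of $\Theta$ under $C_K(v)$ cover
$\Delta$, and (\ref{local}) follows.

Let $\mathcal M$ be the set of maximal normal subgroups of $R$
containing~$R_0$. If $R_0R_a\ne R$, then some $Y\in\mathcal M$ contains $R_a$,
and so $Y^{v^{-a}}\in\mathcal M$. No $Y\in\mathcal M$ is $v$-invariant. Indeed,
by Lemma~\ref{comp} the group $R/Y$ has order at most $y!<p$, or has prime
order $q\in\pi$, in which case $p\nmid q-1$. So it has no automorphism of
order~$p$, and $v$ would act on it trivially, contrary to
$R=[R,\langle v\rangle]$. Consequently the pair $(Y,Y^{v^{-a}})$
determines~$a$. Thus (\ref{local}) fails for at most $|\mathcal M|^2$ values of
$a$, and $|\mathcal M|=x^{o(1)}$ by Lemma~\ref{max}. Since $p>x^\delta$, the
automorphism $z$ is uniform for large~$x$.\qed

\section{Proofs of theorems}\label{s6}

\sub{\bf Proof of Theorem~\ref{t1}.}
Fix $\varepsilon>0$ and take $\delta$ from Lemma~\ref{good}. By
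Lemmas~\ref{exc}, \ref{good} and~\ref{anat}, all but $\varepsilon x+o(x)$
integers $n\le x$ satisfy Lemma~\ref{anat}(1) and have two distinct good prime
divisors $p,q>x^\delta$, neither of which is exceptional. It suffices to show
that every group $G$ of such an order $n=mc$ is a BS-group, when $x$ is large.

Let $\X$ be the scheme of a primitive S-ring over~$G$. By Lemma~\ref{anat}(1)
and Sylow's theorems, the Sylow subgroups of $G$ for the prime divisors of $c$
are normal and of prime order. Their product $C$ is cyclic of squarefree order
$c$, which is divisible by $p$ and~$q$. Acting by right multiplication, $C$ is
a semiregular subgroup of $\Aut(\X)$ with $m\le m_0$ orbits.

Let $z\in C$ have order~$p$. The index $|G:C_G(z)|$ divides both $p-1$ and $n$,
so it is at most~2. Hence $gz=z^{\pm1}g$ for all $g\in G$. Therefore every
power of $z$ has constant displacement, and $z$ is uniform. By
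Lemma~\ref{dim}, the numbers $h_i$ and $g_i$ of Theorem~\ref{key} belong to
$\Lambda(n/p)$. Since $p$ is not exceptional, $r(z)=1$. The same holds for an
element of order~$q$. By Corollary~\ref{two}, the scheme $\X$ has rank~2.\qed

\sub{\bf Proof of Theorem~\ref{t2}.}
Choose $\varepsilon$ and $\delta$ as above. All but $\varepsilon x+o(x)$
integers $n\le x$ satisfy the conclusions of Lemmas~\ref{anat}(2)
and~\ref{ordinary} and have two distinct good prime divisors $p,q>x^\delta$,
neither of which is exceptional. Let $\X$ be a vertex-transitive primitive
scheme of such a degree, and apply Theorem~\ref{trans} to $\Gamma=\Aut(\X)$.
We obtain a semiregular cyclic group $C\le\Aut(\X)$ of squarefree order with
$m\le m_0$ orbits, and automorphisms $z$ and $z'$ of orders $p$ and~$q$. They
are uniform for $\X$, because each orbit of $\Gamma$ on $V\times V$ lies in a
basis relation.

The automorphism $z$ has the same orbits as the subgroup of order $p$ of $C$,
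so it fixes the same vectors. Thus Lemma~\ref{dim} again shows that the numbers
$h_i$ and $g_i$ of Theorem~\ref{key} belong to $\Lambda(n/p)$. Hence $r(z)=1$,
and likewise $r(z')=1$. By Corollary~\ref{two}, the scheme $\X$ has rank~2.\qed

\sub{\bf Proof of Theorem~\ref{t3}.}
Since $p>M\ge2$, the group $P=\langle z\rangle$ is normal and has odd prime
order. Let $\X$ be the scheme of a primitive S-ring over~$G$. As in the proof
of Theorem~\ref{t1}, all powers of $z$ have constant displacement. So the
results of Section~\ref{s3} apply, and $W$ is a $\{0,1\}$-matrix.

We first show that $r(z)=1$. From $\lambda_i(h_i+pg_i)=wh_i$ and
$0<|h_i|\le M<p$ we get $\lambda_i\equiv w\pmod p$. As $h_i\ge-g_i$, we also
have $\lambda_i\ge-w/(p-1)>-M-1$, so $\lambda_i\ge-M$. By (\ref{spec}),
$$
p\sum_ig_i\lambda_i=w\sum_ih_i-w\sum_i\frac{h_i^2}{u_i}=-w-(n-w)=-pM.
$$
Since $\sum_iu_i\le n-1$, we have $\sum_ig_i\le M$. Hence
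$\sum_ig_i(\lambda_i+M)\le M^2-M<p$. So the distinct integers $\lambda_i+M$ lie
in $[0,p)$ and are congruent modulo~$p$. Thus $r(z)=1$.

By Lemma~\ref{one}, $W=J-I$. Hence $kt=n-1$, and the $t$ matrices $kT_a$ are
the matrices of all the nondiagonal relations $s\cup s^*$. Together with $I$
they span the space $\mathcal S$ of symmetric rational matrices in~$\A$. As
they are central, $\mathcal S$ is a commutative semisimple $\Q$-algebra of
dimension $t+1$. If $E\in\mathcal S$ is an idempotent, its image is a rational
$\langle z\rangle$-module, so $\tr(T_aE)=\tr(z^aE)$ does not depend on~$a$.
This means that $E$ is a linear combination of $I$ and~$J$. Therefore
$\F=\mathcal S(I-J/n)$ is a field of degree $t$ over~$\Q$. By (\ref{gal}) it
embeds in $\Q(\zeta_p)$.

Let $q$ be a prime divisor of~$M$. Then $\F\otimes_\Q\Q(\zeta_q)$ is a field of
degree $t$ over $\Q(\zeta_q)$. The $\zeta_q$-eigenspace of an element of order
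$q$ of $G$ is a vector space over this field, and has dimension $n/q$ over
$\Q(\zeta_q)$. So $t$ divides both $n/q$ and $n-1$. Thus $t=1$, and $\X$ has
rank~2 by Lemma~\ref{tour}.\qed

\end{document}
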